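\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\hu}{\mathsf{H}_U}
\newcommand{\hr}{\mathsf{H}_{\mathbb{R}}}
\newcommand{\hc}{\mathsf{H}_{\mathbb{C}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\mathbb{R}^{\times}_{\ast}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Mixed $q$-Araki-Woods algebras without conjugate variables]{Mixed $q$-Araki-Woods algebras without conjugate variables: Factoriality and non-injectivity}
\author{Claude}
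\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kumar's theorem that a mixed $q$-Araki-Woods von Neumann algebra with $\dim\hr\geq2$ and $\sup_{i,j}|q_{ij}|<1$ is a non-injective factor, whose type is determined by the spectrum of the underlying orthogonal representation. The proof works directly with the commutation relations and covers all representations, almost periodic or not. It replaces conjugate variables and free Fisher information by an elementary description of the states which commute with a single generator.
\end{abstract}

\subjclass[2020]{Primary: 46L36; Secondary 46L10, 46L53}
\keywords{mixed $q$-Araki-Woods von Neumann algebra, factoriality, non-injectivity, weighted shift}
\maketitle

\section{Introduction}

This paper gives a direct proof that mixed $q$-Araki-Woods von Neumann algebras are non-injective factors. Such an algebra $\Gamma_T(\hr,U_t)$ is built from a strongly continuous orthogonal representation $U_t=A^{it}$ of $\R$ on a separable real Hilbert space $\hr$, a decomposition $\hr=\oplus_{i\in N}\hr^{(i)}$ into invariant subspaces, and a real symmetric matrix $(q_{ij})$. The definition is due to Bikram, Kumar R.\ and Mukherjee \cite{BKM}. It includes the mixed $q$-Gaussian algebras of Bo\.zejko and Speicher \cite{BS} ($U_t$ trivial), Shlyakhtenko's free Araki-Woods factors \cite{Sh} ($q_{ij}=0$) and Hiai's $q$-Araki-Woods algebras \cite{Hiai} ($q_{ij}$ constant).

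For trivial $U_t$, factoriality was proved by Ricard \cite{Ric} and Skalski--Wang \cite{SW}, and non-injectivity by Nou \cite{Nou}. For Hiai's algebras, Bikram, Mukherjee, Ricard and Wang \cite{BMRW} obtained factoriality except for a range of parameters in dimension two. Kumar, Skalski and Wasilewski \cite{KSW} closed this gap and also settled non-injectivity. In the mixed case, after the partial results of \cite{BKM,BKM2}, Kumar \cite[Theorems 4.2 and 4.3]{Kum} proved the following theorem. We reprove it as Theorems \ref{thm:factor} and \ref{thm:noninj}.

\begin{tw}\label{thm:main}
Let $\dim\hr\geq2$ and $\sup_{i,j}|q_{ij}|<1$. Let $G$ be the closed subgroup of $\Rp=(0,\infty)$ generated by the non-zero spectrum of $A$. Then $\Gamma_T(\hr,U_t)$ is a non-injective factor of type
\[
\left\{\begin{array}{ll}\mathrm{III}_1&\text{if } G=\Rp,\\ \mathrm{III}_\lambda&\text{if } G=\lambda^{\mathbb Z},\ 0<\lambda<1,\\ \mathrm{II}_1&\text{if } G=\{1\}.\end{array}\right.
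\]
\end{tw}

When $U_t$ is almost periodic, $G$ is the closed subgroup generated by the eigenvalues of $A$.

The proof in \cite{Kum} has three layers. Conjugate variables are constructed in finite dimension by extending the combinatorics of Miyagawa and Speicher \cite{MS}. Nelson's theorems on finite free Fisher information \cite{Nel} are then applied. Finally, the infinite dimensional case is obtained from an inductive limit and from the results of \cite{BKM} on weakly mixing representations. Yang's treatment of general twists in finite dimension \cite{Yang} and the recent work of Kumar, Lu and Wang on the $\mathrm C^*$-algebras \cite{KLW} also rest on conjugate variables.

We use none of these tools, and no earlier case of the theorem. Apart from the construction of the algebra, we need only standard modular theory, Tomiyama's theorem, and the fact that the $q$-Gaussian law has no atoms. The key observation is Proposition \ref{prop:state}: if a state on the bounded operators on the Fock space commutes with one generator $s(\xi)$, then on its GNS vector every annihilation operator acts as a multiple of one and the same unitary. This gives both assertions of the theorem in a few lines when $U_t$ is trivial.

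When $A$ has an eigenvalue other than $1$, we use the positive operator $h$ and the Wick words $y_n$ that were studied, for constant $q_{ij}$, in \cite{BMRW}; see also \cite{KW,KLW}. Lemma \ref{lem:h} and Proposition \ref{prop:h}(1) adapt the estimates and the rank-one limit found there, and show that the center acts on $h$ by scalars. The remaining difficulty is to show that no central summand annihilates $h$. We deduce this from Proposition \ref{prop:state}, with no restriction on the parameters. The same words $y_n$ then rule out injectivity.

Several other ingredients are borrowed. The plan of the tracial case, confining the center to the algebra of each single generator, is Ricard's \cite{Ric}. The use of weakly null sequences for the continuous spectrum goes back to \cite{BKS,Hiai}. The weighted shift model of one creation operator is classical (see \cite{JSW}), and the non-injectivity proof is a hypertrace argument in the sense of Connes \cite{Con76}. Conjugate variables also give information beyond Theorem \ref{thm:main}, such as fullness results, which we do not pursue.

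Section \ref{sec:construction} recalls the construction. Section \ref{sec:estimates} contains all the computations, and Section \ref{sec:main} deduces the theorem.

\section{The mixed $q$-Araki-Woods construction}\label{sec:construction}

We recall what we need from \cite{BS,BKM}. Inner products are linear in the second variable. Let $\hc=\oplus_i\hc^{(i)}$ be the complexification of $\hr$, with conjugation $\xi\mapsto\bar\xi$. The generator $A$ is positive and non-singular, is reduced by each $\hc^{(i)}$, and satisfies $\overline{A\xi}=A^{-1}\bar\xi$. Let $\hu=\oplus_i\hu^{(i)}$ be the completion of $\hc$ for
\[
\langle\xi,\eta\rangle_U=\langle\xi,2(1+A^{-1})^{-1}\eta\rangle .
\]
The two norms agree on $\hr$. We call a vector \emph{homogeneous} if it lies in one of the spaces $\hu^{(i)}$. A \emph{word} is a tensor $\xi_1\cdots\xi_n=\xi_1\otimes\cdots\otimes\xi_n$ with $\xi_k\in\hc^{(i_k)}$; the empty word is the vacuum vector $\Omega$.

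The twist $T(\xi\otimes\eta)=q_{ij}\,\eta\otimes\xi$, for $\xi\in\hu^{(i)}$ and $\eta\in\hu^{(j)}$, defines a deformed Fock space $\Fock=\Fock_T(\hu)$. The words span a dense subspace of $\Fock$, and two words are orthogonal unless they have the same number of letters from each $\hc^{(i)}$. The creation operator $a^*(\xi):w\mapsto\xi\otimes w$ has norm at most a constant times $\|\xi\|_U$. Its adjoint $a(\xi)$ satisfies $a(\xi)\Omega=0$ and
\begin{equation}\label{eq:ccr}
a(\xi)a^*(\eta)=q_{ij}\,a^*(\eta)a(\xi)+\langle\xi,\eta\rangle_U,\qquad \xi\in\hu^{(i)},\ \eta\in\hu^{(j)}.
\end{equation}
Let $\CC$ be the unital $\mathrm C^*$-algebra generated by the creation operators. By \eqref{eq:ccr}, it is the closed span of the \emph{monomials} $a^*(\xi_1)\cdots a^*(\xi_k)a(\eta_1)\cdots a(\eta_l)$ in homogeneous vectors.

The algebra $\M=\Gamma_T(\hr,U_t)$ is the von Neumann algebra generated by $s(\xi)=a^*(\xi)+a(\xi)$, $\xi\in\hr$. It contains $W(\xi)=a^*(\xi)+a(\bar\xi)$ for all $\xi\in\hc$. The vector $\Omega$ is cyclic and separating for $\M$, and the modular group of $\varphi=\langle\Omega,\cdot\,\Omega\rangle$ is given by
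\begin{equation}\label{eq:modular}
\sigma_t(W(\xi))=W(A^{-it}\xi),\qquad \Delta^{it}(\xi_1\cdots\xi_n)=(A^{-it}\xi_1)\cdots(A^{-it}\xi_n).
\end{equation}
Its fixed point algebra is the centralizer $\M^\varphi=\{y\in\M:\varphi(xy)=\varphi(yx)\text{ for all }x\in\M\}$, which contains the center of $\M$.

For a word $w=\xi_1\cdots\xi_n$, the \emph{Wick product} (cf.\ \cite{BKS}) is
\begin{equation}\label{eq:wick}
W(w)=\sum_{I\subseteq\{1,\ldots,n\}}\Big(\prod_{\substack{k<l\\ k\notin I,\ l\in I}}q_{i_ki_l}\Big)\prod_{l\in I}a^*(\xi_l)\prod_{k\notin I}a(\bar\xi_k),
\end{equation}
where both operator products are taken in increasing order. Clearly $W(w)\Omega=w$. For homogeneous $\xi\in\hc$, moving $a(\bar\xi)$ past the creation operators with \eqref{eq:ccr} gives $W(\xi)W(w)=W(\xi w)+W(a(\bar\xi)w)$, with $W$ extended linearly. By induction, $W(w)$ is a polynomial in the generators of $\M$.

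\section{Creation operators and states commuting with a generator}\label{sec:estimates}

We write $o(1)$ for a sequence that tends to $0$ in norm. States on $\B(\Fock)$ are not assumed to be normal. When a state $\psi$ is given, $\Psi$ denotes its GNS vector, and we omit the GNS representation from the notation.

A bounded sequence $(S_n)$ in $\B(\Fock)$ is called \emph{negligible} if $\psi(S_n^*S_n)\to0$ for every state $\psi$ on $\B(\Fock)$. Negligible sequences tend to $0$ strongly. They include the $o(1)$ sequences, and they are stable under sums and under left multiplication by bounded sequences.

\subsection*{A single creation operator}
Fix a unit vector $\xi\in\hu^{(i)}$ and put
\[
q=q_{ii},\qquad C_q=\prod_{j\geq1}(1-|q|^j)^{-1},\qquad V=\sqrt{1-q}\;a^*(\xi),\qquad c_\eta=\frac{\langle\eta,\xi\rangle_U}{\sqrt{1-q}}.
\]
Iterating \eqref{eq:ccr} gives
\begin{equation}\label{eq:iterate}
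a(\eta)V^n=q_{ij}^n\,V^na(\eta)+(1-q^n)\,c_\eta V^{n-1},\qquad\eta\in\hu^{(j)}.
\end{equation}
In particular, $V^*V^n\zeta=(1-q^n)V^{n-1}\zeta$ for $\zeta\in\ker V^*$. The subspaces $V^n\ker V^*$, $n\geq0$, are therefore mutually orthogonal. Since $V$ raises the degree of tensors by one, induction on the degree shows that they span a dense subspace. Thus we may identify
\begin{equation}\label{eq:shift}
\Fock=\ell^2\otimes\ker V^*,\qquad V=V_0\otimes1,\qquad V_0\delta_k=\sqrt{1-q^{k+1}}\;\delta_{k+1}\quad(k\geq0).
\end{equation}

\begin{lem}\label{lem:V}
Let $\eta$ be a homogeneous vector.
\begin{enumerate}
\item We have $C_q^{-1}\leq V^{*n}V^n\leq C_q$ and $a(\eta)V^n=c_\eta V^{n-1}+o(1)$.
\item For each $S\in\CC$, the sequence $V^{*n}SV^n$ converges in norm to an element of $\mathrm C^*(1,V)$.
\item If $\langle\eta,\xi\rangle_U=0$, then $(a(\eta)V^{*n})$ is negligible.
\end{enumerate}
\end{lem}

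\begin{proof}
(1) The operator $V_0^{*n}V_0^n$ is diagonal with entries $\prod_{j=k+1}^{k+n}(1-q^j)$. This gives the bounds, and the second assertion then follows from \eqref{eq:iterate}.

(2) These entries converge uniformly in $k$, which settles the case $S=1$. If $S$ is a monomial with $k$ creation and $l$ annihilation operators, then (1) gives $V^{*n}SV^n=cV^{*(n-k)}V^{n-l}+o(1)$ for a scalar $c$. This converges by the case $S=1$. The general case follows by density.

(3) Put $B_n=V^na^*(\eta)$. For fixed $m$ and $n\to\infty$, part (1) gives
\[
B_m^*B_n=a(\eta)V^{n-m}a^*(\eta)+o(1)=o(1).
\]
Given a state $\psi$, any weak cluster point of the bounded sequence $(B_nB_n^*\Psi)$ is thus annihilated by every $B_m^*$. It is then orthogonal to all terms of the sequence, and hence to itself. So $B_nB_n^*\Psi\to0$ weakly, and $\psi(B_nB_n^*)\to0$.
\end{proof}

We say that a state $\psi$ on $\B(\Fock)$ \emph{commutes with} an operator $s$ if $\psi(sS)=\psi(Ss)$ for all $S\in\B(\Fock)$.

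\begin{prop}\label{prop:state}
Suppose that the unit vector $\xi$ belongs to $\hr^{(i)}$, and let $s=s(\xi)$.
\begin{enumerate}
\item Let $\psi$ be a state commuting with $s$, and let $\K$ be the closure of $\mathrm C^*(1,V)\Psi$. Then $V|_\K$ is unitary, and
\[
a(\eta)|_\K=c_\eta V^*|_\K\qquad\text{for every homogeneous }\eta.
\]
\item For every non-zero central projection $z\in\M$ there is a state $\psi$ commuting with $s$ such that $\psi(z)=1$. If $\varphi$ is a trace, it can be chosen with $\psi|_\M=\varphi(z\,\cdot)/\varphi(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The vector $\delta_0$ is cyclic for the Jacobi matrix $s_0=(1-q)^{-1/2}(V_0+V_0^*)$. Its spectral measure is the $q$-Gaussian law, which has a density \cite[Theorem 1.10]{BKS}. So $s_0$ has no eigenvectors.

There is a positive trace class operator $\rho$ on $\ell^2$ with $\psi(D\otimes1)=\Tr(\rho D)$ for all compact $D$. Since $\psi$ commutes with $s=s_0\otimes1$, the operator $\rho$ commutes with $s_0$. A non-zero eigenvalue of $\rho$ would have a finite dimensional eigenspace, which would contain an eigenvector of $s_0$. Hence $\rho=0$. As the compact operators form an ideal in $\B(\ell^2)$, it follows that $D\otimes1$ vanishes on $\K$ for every compact $D$. Both $1-V^*V$ and $1-VV^*$ have this form, so $V|_\K$ is unitary. For $\zeta\in\K$, Lemma \ref{lem:V}(1) now gives
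\[
a(\eta)\zeta=a(\eta)V^nV^{*n}\zeta=c_\eta V^{n-1}V^{*n}\zeta+o(1)=c_\eta V^*\zeta+o(1).
\]

(2) For $R>0$ consider the state
\[
\psi_R(S)=\frac1{R\,\varphi(z)}\int_0^R\langle z\Omega,\exp(-its)\,S\exp(its)\,z\Omega\rangle\,dt .
\]
The fundamental theorem of calculus gives $|\psi_R(sS-Ss)|\leq2\|S\|/R$. Any weak$^*$ cluster point of $\psi_R$ as $R\to\infty$ has the required properties.
\end{proof}

\subsection*{Eigenvectors}
Suppose that $A$ has an eigenvalue $\lambda>1$. Choose a corresponding eigenvector $e$ in some $\hc^{(i)}$ with $\|e\|_U=1$, and put $\mu=\lambda^{-1/2}<1$ and $f=\mu^{-1}\bar e$. Then $Af=\lambda^{-1}f$, and $e,f$ are orthonormal in $\hu^{(i)}$. With $q=q_{ii}$, set
\[
E=\sqrt{1-q}\;a^*(e),\qquad F=\sqrt{1-q}\;a^*(f),\qquad X=\sqrt{1-q}\;W(e)=E+\mu F^* .
\]
Lemma \ref{lem:V} applies to both $E$ and $F$, and $\sigma_t(X)=\lambda^{-it}X$. Since $F^*E=qEF^*$, the $q$-binomial theorem gives
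\begin{equation}\label{eq:binomial}
X^n=\sum_{k=0}^n\binom nk_q\mu^kE^{n-k}F^{*k},\qquad\binom nk_q=\prod_{j=1}^k\frac{1-q^{n-k+j}}{1-q^j}.
\end{equation}
The coefficients $\binom nk_q$ are bounded by $C_q^2$, and they converge as $n\to\infty$ for each fixed $k$.

\begin{lem}\label{lem:h}
The sequence $(X^n)$ is bounded and $F^*X^n=o(1)$. The norm limit $h=\lim_nX^{*n}X^n$ exists. It is a non-zero positive element of $\M^\varphi\cap\CC$, and $X^*hX=h$.
\end{lem}

\begin{proof}
The $k$-th term in \eqref{eq:binomial} has norm at most $C_q^3\mu^k$. So $(X^n)$ is bounded, and limits may be taken term by term. For fixed $k$ and $l$, Lemma \ref{lem:V} shows that $F^*E^{n-k}\to0$ and that $E^{*(n-k)}E^{n-l}$ converges in norm. This proves both convergence statements. Finally, each $X^{*n}X^n$ lies in $\M^\varphi\cap\CC$, and $\varphi(h)=\lim_n\|E^n\Omega\|^2\geq C_q^{-1}$.
\end{proof}

Next put
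\[
y_n=(1-q)^n\,W(f^{\otimes n}\otimes e^{\otimes n}),\qquad\alpha_n=F^nX^n .
\]
By \eqref{eq:modular}, $y_n$ belongs to $\M^\varphi$. Also $\|y_n\Omega\|=\|F^nE^n\Omega\|\geq C_q^{-1}$.

\begin{lem}\label{lem:y}
We have $y_n=\alpha_n+\alpha_n^*+o(1)$, and the sequence $(\alpha_n^*)$ is negligible.
\end{lem}

\begin{proof}
In \eqref{eq:wick}, collect the terms in which $j$ of the letters $f$ give annihilation operators and $k$ of the letters $e$ give creation operators. This yields
\[
y_n=\sum_{j,k=0}^n\binom nj_q\binom nk_q\,q^{jk}\mu^{n-j-k}\,F^{n-j}E^kE^{*j}F^{*(n-k)} .
\]
By \eqref{eq:binomial}, the terms with $j=0$ add up to $\alpha_n$ and those with $k=0$ add up to $\alpha_n^*$. Their common term $\mu^nF^nF^{*n}$ is $o(1)$. By symmetry in $j$ and $k$, the sum of the other terms has norm at most a constant times
\[
\sum_{k=1}^n\mu^{n-k}\varepsilon_k,\qquad\text{where }\varepsilon_k=\sum_{j=1}^k\big(|q|^k/\mu\big)^j .
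\]
This tends to $0$, because $\varepsilon_k\to0$ and $\mu<1$.

By \eqref{eq:binomial}, $X^n=EZ_n+o(1)$ for a bounded sequence $(Z_n)$. Hence $\alpha_n^*=Z_n^*E^*F^{*n}+o(1)$, which is negligible by Lemma \ref{lem:V}(3).
\end{proof}

\begin{prop}\label{prop:h}
The operator $h$ has the following properties.
\begin{enumerate}
\item If $z$ lies in the center of $\M^\varphi$, then $zh\in\C h$.
\item If $z$ is a non-zero central projection of $\M$, then $zh\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:h}, $X^{*n}SX^n\to\langle\Omega,S\Omega\rangle h$ in norm when $S=F^kF^{*l}$, and hence for all $S\in\mathrm C^*(1,F)$. Let $x\in\M\cap\CC$. By Lemma \ref{lem:V}(2), we get the norm convergence
\[
\alpha_n^*x\alpha_n=X^{*n}(F^{*n}xF^n)X^n\longrightarrow\omega(x)h,\qquad\text{where }\omega(x)=\lim_n\langle F^n\Omega,xF^n\Omega\rangle .
\]
Note that $\omega(1)>0$. By Lemma \ref{lem:y},
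\[
y_nxy_n=\alpha_n^*x\alpha_n+\alpha_n^*x\alpha_n^*+\alpha_nxy_n+o(1),
\]
and $\alpha_n^*\to0$ strongly. So $y_nxy_n\to\omega(x)h$ weakly; in particular, $y_n^2\to\omega(1)h$.

Subtracting a scalar from $z$, we may assume that $\varphi(zh)=0$. Since $y_n$ lies in $\M^\varphi$ and commutes with $z$, we have $\varphi(zy_n^2x)=\varphi(zy_nxy_n)$. In the limit,
\[
\omega(1)\varphi(zhx)=\omega(x)\varphi(zh)=0 .
\]
As $(\M\cap\CC)\Omega$ is dense and $\Omega$ is separating, $zh=0$.

(2) Suppose that $zh=0$. Apply Proposition \ref{prop:state} to $z$ and to the real unit vector $\xi=(e+\bar e)/\|e+\bar e\|$. We work in the GNS space of the resulting state $\psi$. Since $z\Psi=\Psi$, we have $h\Psi=0$.

By Proposition \ref{prop:state}(1), the compression of any monomial to $\K$ is a scalar multiple of a power of the unitary $V|_\K$. Hence the compression of $h\in\CC$ commutes with $V|_\K$. As $h\geq0$, the kernel of this compression is $\K_0=\K\cap\ker h$. So $\K_0$ is invariant under $V^*$, and therefore under $F^*$, which acts on $\K$ as a multiple of $V^*$. Moreover, $\ker h$ is invariant under $X$, because $X^*hX=h$. The identity
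\[
E^{m+1}=XE^m-\mu q^mE^mF^*
\]
now shows by induction that $E^m\K_0\subseteq\ker h$ for all $m$. In particular $hE^m\Psi=0$, so that
\[
\|X^nE^m\Psi\|^2=\langle E^m\Psi,(X^{*n}X^n-h)E^m\Psi\rangle\leq C_q\|X^{*n}X^n-h\| .
\]
For fixed $n$ and $m\to\infty$, \eqref{eq:binomial} gives $X^nE^m=E^{n+m}+o(1)$, and $\|E^{n+m}\Psi\|^2\geq C_q^{-1}$. Thus $\|X^{*n}X^n-h\|\geq C_q^{-2}$ for every $n$, contradicting Lemma \ref{lem:h}.
\end{proof}

\subsection*{Continuous spectrum}
Suppose that $U_t$ is not almost periodic, that is, the eigenvectors of $A$ do not span a dense subspace. Fix $i$ such that the orthogonal complement $\mathsf L$ of the eigenvectors in $\hc^{(i)}$ is non-zero, and let $\Sigma$ be the non-zero spectrum of $A|_{\mathsf L}$. The spectral measure of $A|_{\mathsf L}$ has no atoms, so $\Sigma$ is uncountable. Since $\mathsf L$ is invariant under conjugation, $\Sigma^{-1}=\Sigma$.

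For $\lambda\in\Sigma$ and $r>1$, we can choose vectors $e_n\in\mathsf L$ with $\|e_n\|_U=1$ in the spectral subspaces of pairwise disjoint Borel subsets of $[\lambda/r,\lambda r]$. We call $(e_n)$ a \emph{$(\lambda,r)$-sequence}. Both $(e_n)$ and $(\bar e_n)$ are bounded orthogonal sequences in $\hu^{(i)}$, so they are weakly null. By \eqref{eq:modular}, the operators $W(e_n)$ are entire for $\sigma$, and $\sup_n\|\sigma_u(W(e_n))\|<\infty$ for each $u\in\C$.

For entire $x\in\M$ put $\Theta_x=x^*J\sigma_{i/2}(x)^*J\in\B(\Fock)$, where $J$ is the modular conjugation. Then
\[
\Theta_x(y\Omega)=x^*yx\Omega\quad(y\in\M),\qquad\Theta_{xx'}=\Theta_{x'}\Theta_x .
\]
Define $Q\in\B(\Fock)$ by $Q\Omega=\Omega$ and $Q(\xi_1\cdots\xi_m)=q_{ii_1}\cdots q_{ii_m}\,\xi_1\cdots\xi_m$. It acts by scalars on mutually orthogonal subspaces, and its powers converge in norm to the projection onto $\C\Omega$.

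\begin{lem}\label{lem:cont}
Let $(e_n)$ be a $(\lambda,r)$-sequence. Then $\Theta_{W(e_n)}\to Q$ weakly, and the sequences $(a(e_n))$ and $(a(\bar e_n))$ are negligible.
\end{lem}

\begin{proof}
Let $v$ and $w$ be words. As $(e_n)$ and $(\bar e_n)$ are weakly null, \eqref{eq:ccr} and \eqref{eq:wick} give
\[
W(e_n)v=e_nv+o(1),\qquad W(w)e_n=we_n+o(1),\qquad a(e_n)(we_n)=Qw+o(1).
\]
Hence $\langle v,\Theta_{W(e_n)}w\rangle=\langle W(e_n)v,W(w)e_n\rangle\to\langle v,Qw\rangle$. The operators $\Theta_{W(e_n)}$ are uniformly bounded, so the first claim follows.

Let $\eta_1,\ldots,\eta_m$ be orthonormal in $\hu^{(i)}$. Put $q=q_{ii}$, $a_k=a(\eta_k)$ and $R=\sum_ka_k^*a_k$. For $\zeta_1,\ldots,\zeta_m\in\Fock$, relation \eqref{eq:ccr} and the Cauchy--Schwarz inequality give
\[
\Big\|\sum_ka_k^*\zeta_k\Big\|^2=\sum_k\|\zeta_k\|^2+q\sum_{k,l}\langle a_l\zeta_k,a_k\zeta_l\rangle\leq(1+|q|\,\|R\|)\sum_k\|\zeta_k\|^2 .
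\]
The row $(a_1^*,\ldots,a_m^*)$ has norm $\|R\|^{1/2}$, so $\|R\|\leq(1-|q|)^{-1}$, independently of $m$. Therefore $\sum_n\psi(a^*(\eta_n)a(\eta_n))<\infty$ for every state $\psi$ and every bounded orthogonal sequence $(\eta_n)$ in $\hu^{(i)}$.
\end{proof}

\section{Factoriality and non-injectivity}\label{sec:main}

We first recall how the type of a factor is read off from a modular group. Let $\Sp(x)\subseteq\Rp$ be the Arveson spectrum of $x\in\M$ for $\sigma$, normalized so that $\Sp(x)=\{\nu\}$ if $x\neq0$ and $\sigma_t(x)=\nu^{it}x$. It is non-empty for $x\neq0$, and $\Sp(xy)\subseteq\overline{\Sp(x)\Sp(y)}$. For a non-zero projection $p\in\M^\varphi$, let $\Sp(\sigma^p)$ be the closure of $\bigcup_{x\in p\M p}\Sp(x)$. The following holds for any factor with a faithful normal state.

\begin{tw}[Connes {\cite[Sections 2.2 and 3.2]{Con}}]\label{thm:connes}
Suppose that $\M$ is a factor, and let $\Gamma(\sigma)$ be the intersection of the sets $\Sp(\sigma^p)$ over all non-zero projections $p\in\M^\varphi$. Then $\Gamma(\sigma)$ is a closed subgroup of $\Rp$, and it equals $S(\M)\setminus\{0\}$, where $S(\M)$ is Connes' $S$-invariant. In particular, $\M$ is of type $\mathrm{III}_1$ if $\Gamma(\sigma)=\Rp$, and of type $\mathrm{III}_\lambda$ if $\Gamma(\sigma)=\lambda^{\mathbb Z}$ with $0<\lambda<1$. Moreover, $\Gamma(\sigma)=\Sp(\sigma^p)$ whenever $p\M^\varphi p$ is a factor.
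\end{tw}

\begin{tw}\label{thm:factor}
If $\dim\hr\geq2$, then $\M$ is a factor of the type stated in Theorem \ref{thm:main}.
\end{tw}

\begin{proof}
\emph{Case 1: $U_t$ is trivial.} Then $G=\{1\}$ and $\varphi$ is a trace. Fix an orthonormal basis of $\hr$ consisting of homogeneous vectors. Let $z$ be a non-zero central projection, and let $w$ be a non-empty word in the basis vectors, with first letter $\eta$. Choose a basis vector $\xi\neq\eta$. Proposition \ref{prop:state}(2) gives a state $\psi$ which commutes with $s(\xi)$ and extends $\varphi(z\,\cdot)/\varphi(z)$.

By Proposition \ref{prop:state}(1), the annihilation operators preserve $\K$, and $a(\eta)$ vanishes on $\K$. Every monomial in the expansion \eqref{eq:wick} of $W(w)$ contains $a(\eta)$ or $a^*(\eta)$. Hence
\[
\langle z\Omega,w\rangle=\varphi(z)\,\psi(W(w))=0 .
\]
As $w$ was arbitrary, $z\Omega\in\C\Omega$, so $z=1$. Thus $\M$ is an infinite dimensional factor with a tracial state, and it is of type $\mathrm{II}_1$.

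\smallskip
\emph{Case 2: $U_t$ is almost periodic and non-trivial.} Then $A$ has an eigenvalue $\lambda>1$. Let $X$ and $h$ be as in Lemma \ref{lem:h}. If $z$ is a central projection, Proposition \ref{prop:h}(1) gives $zh=0$ or $(1-z)h=0$. By Proposition \ref{prop:h}(2), $z=0$ or $z=1$. So $\M$ is a factor.

Let $p\in\M^\varphi$ be the support of $h$. The center of $p\M^\varphi p$ consists of the elements $zp$ with $z$ in the center of $\M^\varphi$, so it equals $\C p$ by Proposition \ref{prop:h}(1). Also $pXp\neq0$, since $(pXp)^*h(pXp)=h$. Theorem \ref{thm:connes} therefore gives $\lambda^{-1}\in\Sp(\sigma^p)=\Gamma(\sigma)$. This holds for every eigenvalue $\lambda>1$, so $G\subseteq\Gamma(\sigma)$.

If $G=\Rp$, we are done. Otherwise $G=\nu^{\mathbb Z}$ with $0<\nu<1$. Then $\sigma_{2\pi/\log\nu}$ is the identity by \eqref{eq:modular}, whence $\Gamma(\sigma)\subseteq\nu^{\mathbb Z}$. In both cases $\Gamma(\sigma)=G$.

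\smallskip
\emph{Case 3: $U_t$ is not almost periodic.} Here $G=\Rp$, since $G$ contains the uncountable set $\Sigma$. A central element $z$ commutes with every $\Theta_x$, and hence with $Q$ by Lemma \ref{lem:cont}. So $Qz\Omega=z\Omega$, which forces $z\Omega\in\C\Omega$. Thus $\M$ is a factor.

Let $p\in\M^\varphi$ be a non-zero projection. Since $\langle p\Omega,Q^mp\Omega\rangle\to\varphi(p)^2$, we can fix $k$ with $\langle p\Omega,Q^{2k+1}p\Omega\rangle\neq0$. Given $\lambda\in\Sigma$ and $r>1$, take a $(\lambda,r)$-sequence $(e_n)$ and a $(\lambda^{-1},r)$-sequence $(e_n')$, and consider
\[
x=W(e_{n_1})\cdots W(e_{n_k})\,W(e'_{n_{k+1}})\cdots W(e'_{n_{2k+1}}).
\]
Let the indices tend to infinity one after another. By Lemma \ref{lem:cont}, $\varphi(px^*px)=\langle p\Omega,\Theta_xp\Omega\rangle$ tends to $\langle p\Omega,Q^{2k+1}p\Omega\rangle$. So $pxp\neq0$ for some choice of indices. By \eqref{eq:modular},
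\[
\Sp(pxp)\subseteq[\lambda r^{-2k-1},\lambda r^{2k+1}].
\]
Letting $r\to1$, we obtain $\lambda\in\Sp(\sigma^p)$. Hence $\Sigma\subseteq\Gamma(\sigma)$, and $\Gamma(\sigma)=\Rp$.
\end{proof}

The algebra $\M$ is \emph{injective} if it is the range of a norm one projection $\mathbb E$ on $\B(\Fock)$. By Tomiyama's theorem \cite{Tom}, such a projection is a positive $\M$-bimodule map.

\begin{tw}\label{thm:noninj}
If $\dim\hr\geq2$, then $\M$ is not injective.
\end{tw}

\begin{proof}
Suppose that $\mathbb E$ exists, and put $\psi=\varphi\circ\mathbb E$. The KMS condition for $\varphi$ gives
\begin{equation}\label{eq:hyper}
\psi(x^*S)=\psi(S\sigma_i(x)^*)\qquad\text{for all }S\in\B(\Fock)\text{ and all entire }x\in\M.
\end{equation}

If $U_t$ is trivial, then $\psi$ commutes with every element of $\M$. Take homogeneous orthonormal vectors $\xi,\eta\in\hr$. Proposition \ref{prop:state}(1) gives $a(\eta)\Psi=0$ when applied to $s(\xi)$, and $a(\eta)\Psi\neq0$ when applied to $s(\eta)$. This is a contradiction.

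If $U_t$ is non-trivial, there are entire elements $x_n=\alpha_n+\beta_n$ of $\M$ such that $(x_n)$ and $(\sigma_i(x_n))$ are bounded, $\inf_n\|x_n\Omega\|>0$, and $(\alpha_n^*)$ and $(\beta_n)$ are negligible. In the almost periodic case, take $x_n=y_n$ and $\alpha_n$ as in Lemma \ref{lem:y}. Otherwise, take $x_n=W(e_n)$ and $\alpha_n=a^*(e_n)$ as in Lemma \ref{lem:cont}. By \eqref{eq:hyper} and the Cauchy--Schwarz inequality,
\[
\|x_n\Omega\|^2=\psi(\alpha_n\sigma_i(x_n)^*)+\psi(x_n^*\beta_n)\leq\|\sigma_i(x_n)\|\,\psi(\alpha_n\alpha_n^*)^{1/2}+\|x_n\|\,\psi(\beta_n^*\beta_n)^{1/2}\longrightarrow0,
\]
which is again a contradiction.
\end{proof}

\end{document}
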